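\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{tikz}
\DeclareMathOperator{\LexCycle}{LexCycle}
\DeclareMathOperator{\LexBFS}{LexBFS}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof That Domino-free Cocomparability Graphs Have LexCycle Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Run LexBFS repeatedly on a graph, each sweep breaking its ties with the previous one. Charbit, Habib, Mouatadid and Naserasr proved that on a domino-free cocomparability graph the sweeps end up alternating between two orderings. We give a short proof with no case analysis, based on the observation that a sweep sorts the elements of a partial order by their down-sets. The proof also shows that the alternation starts within $3n$ sweeps on a graph with $n$ vertices. We then show that the hypothesis on dominoes cannot be dropped: a cocomparability graph on ten vertices has a cycle of four sweeps. This disproves a conjecture of Dusart and Habib.
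\end{abstract}

\section{Introduction}

Lexicographic breadth first search, or $\LexBFS$, is a graph search due to Rose, Tarjan and Lueker~\cite{RTL}. It often has to choose among tied vertices. The variant $\LexBFS^+$ of Simon~\cite{Simon} settles each tie in favour of the vertex that comes last in a given ordering. Any ordering $\sigma_0$ of the vertices of a graph $G$ therefore generates a sequence of \emph{sweeps}
\[
\sigma_i=\LexBFS^+(\sigma_{i-1}),\qquad i\ge 1 .
\]
This sequence is eventually periodic. The largest length of its final cycle, over all choices of $\sigma_0$, is denoted by $\LexCycle(G)$.

The sweeps have mostly been studied on cocomparability graphs, because of the following result.

\begin{theorem}[Dusart and Habib \cite{DH}]\label{thm:DH}
If $G$ is a cocomparability graph on $n$ vertices, then $\sigma_n$ is a cocomparability ordering for every choice of $\sigma_0$.
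\end{theorem}

Cao, Li and Wu~\cite{CLW} have recently lowered $n$ to $\lceil n/2\rceil$. Dusart and Habib also conjectured that the final cycle has length two on every cocomparability graph with more than one vertex. Gao and Xu~\cite{GX} proved this for $\overline{P_2\cup P_3}$-free cocomparability graphs. Our subject is the main theorem of Charbit, Habib, Mouatadid and Naserasr, which covers interval graphs, cographs and cobipartite graphs.

\begin{theorem}[{\cite[Theorem 4.1]{CHMN}}]\label{thm:main}
Every domino-free cocomparability graph $G$ with at least two vertices has $\LexCycle(G)=2$.
\end{theorem}

The proof in~\cite{CHMN} uses the four point condition of $\LexBFS$, its refinement to induced $4$-cycles, and the Flipping Lemma of~\cite{CDHK}. It takes the earliest disagreement between two orderings that are two sweeps apart, and chooses two further vertices that explain it. It then examines three possible positions for one of these vertices, splits the last case again, and constructs a domino in two different places.

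We keep from~\cite{CHMN} the earliest disagreement and the choice of these four vertices. The change is that we compare down-sets in a partial order, and no longer locate vertices in the orderings. One lemma describes a sweep completely as a sort, and replaces the three tools above. A second lemma, in which no sweep appears, makes the only use of the domino. The theorem then follows from one short argument. We also obtain that the cycle is reached within $3n$ sweeps, a bound proved in~\cite{CHMN} for cobipartite graphs.

The paper is organized as follows. Section~\ref{sec:sort} proves the sorting lemma, and Section~\ref{sec:domino} proves Theorem~\ref{thm:main}. Their only outside ingredient is Theorem~\ref{thm:DH}, which~\cite{CHMN} quotes as well. Section~\ref{sec:general} contains two supplements. The first proves directly the part of Theorem~\ref{thm:DH} that is needed, so that Theorem~\ref{thm:main} can be checked without any reference. The second disproves the conjecture of Dusart and Habib. Section~\ref{sec:conclusion} closes with some questions.

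\subsection{Notations}

Graphs $G=(V,E)$ are finite and simple, and $n=|V|$. An \emph{ordering} is a bijection $\sigma:V\to[n]$, where $[n]=\{1,\dots,n\}$. We write $u\prec_\sigma v$ if $\sigma(u)<\sigma(v)$, and abbreviate $\prec_{\sigma_i}$ to $\prec_i$. The symmetric difference of two sets is written $X\triangle Y$.

A strict partial order $<$ on $V$ \emph{represents} $G$ if two distinct vertices are comparable exactly when they are non-adjacent. The dual order $>$ then represents $G$ too. We put
\[
D(v)=\{u: u<v\},\qquad U(v)=\{u:u>v\}.
\]
A graph is a \emph{cocomparability graph} if some order represents it, and a \emph{cocomparability ordering} is a linear extension of such an order. Equivalently, it is an ordering with no \emph{umbrella}, that is, no triple $a\prec b\prec c$ with $ac\in E$ and $ab,bc\notin E$. The \emph{domino} is the graph of Figure~\ref{fig:domino}, and $G$ is \emph{domino-free} if no induced subgraph of $G$ is a domino.

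\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2,v/.style={circle,fill,inner sep=1.6pt}]
\node[v,label=above:$f$] (f) at (0,1) {};
\node[v,label=above:$c$] (c) at (1,1) {};
\node[v,label=above:$a$] (a) at (2,1) {};
\node[v,label=below:$e$] (e) at (0,0) {};
\node[v,label=below:$d$] (d) at (1,0) {};
\node[v,label=below:$b$] (b) at (2,0) {};
\draw (f)--(c)--(a)--(b)--(d)--(e)--(f) (c)--(d);
\end{tikzpicture}
\caption{The domino, labelled as in Lemma~\ref{lem:domino}.}\label{fig:domino}
\end{figure}

\section{LexBFS and Linear Extensions}\label{sec:sort}

$\LexBFS$ visits the vertices one at a time. An unvisited vertex $a$ has priority over an unvisited vertex $b$ if the earliest visited vertex adjacent to exactly one of them is adjacent to $a$. If there is no such vertex, $a$ and $b$ are \emph{tied}. At each step, $\tau=\LexBFS^+(\sigma)$ takes the vertex of highest priority that is rightmost in $\sigma$.

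Give each $X\subseteq V$ the weight $w(X)=\sum_{u\in X}2^{-\tau(u)}$. For $X\ne Y$, we have $w(X)<w(Y)$ exactly when the first vertex of $X\triangle Y$ in $\tau$ belongs to $Y$. So the vertices of highest priority are those whose set of visited non-neighbours has the least weight.

\begin{lemma}[The Sorting Lemma]\label{lem:sort}
Let $<$ represent $G$, let $\sigma$ be a linear extension of $>$, and let $\tau=\LexBFS^+(\sigma)$. Then $\tau$ is a linear extension of $<$, and for distinct vertices $a,b$:
\begin{enumerate}[(i)]
\item if $D(a)\neq D(b)$, then $a\prec_\tau b$ if and only if the first vertex of $D(a)\triangle D(b)$ in $\tau$ belongs to $D(b)$;
\item if $D(a)=D(b)$, then $a\prec_\tau b$ if and only if $b\prec_\sigma a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the step at which $a$ is taken, and let $S$ be the set of vertices already visited. Assume by induction that $D(s)\subseteq S$ for all $s\in S$. The visited non-neighbours of an unvisited vertex $v$ then form the set $D(v)\cap S$. So $a$ minimizes $w(D(v)\cap S)$, and it is the rightmost minimizer in $\sigma$. An unvisited vertex $u<a$ would satisfy $D(u)\subseteq D(a)$ and $a\prec_\sigma u$, and would be preferred to $a$. Hence $D(a)\subseteq S$. This continues the induction and shows that $\tau$ extends $<$.

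If $a\prec_\tau b$, it follows that
\[
w(D(a))=w(D(a)\cap S)\le w(D(b)\cap S)\le w(D(b)).
\]
When $D(a)\ne D(b)$, this gives $w(D(a))<w(D(b))$. When $D(a)=D(b)$, the two vertices were tied, so $b\prec_\sigma a$. These are the forward implications of (i) and (ii). Exchanging $a$ and $b$ gives the converses.
\end{proof}

That $\tau$ extends $<$ is the Flipping Lemma of~\cite{CDHK}. Item (i) generalizes the sorting of matrix columns used in~\cite{CHMN} for cobipartite graphs.

We call a linear extension of $<$ \emph{sorted for $<$} if it satisfies (i). Such an ordering puts $a$ before $b$ whenever $D(a)\subsetneq D(b)$. Everything above applies equally to the dual order, with $U$ in place of $D$.

\section{Domino-free Cocomparability Graphs}\label{sec:domino}

In this section $G$ is a domino-free cocomparability graph. We first show that any disagreement between two sorted orderings comes from two vertices with the same down-set.

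\begin{lemma}\label{lem:domino}
Let $<$ represent $G$, and let $\tau,\tau'$ be sorted for $<$. Suppose that $a\prec_\tau b$, $b\prec_{\tau'}a$ and $D(a)\neq D(b)$. Then there are $c\in D(b)\setminus D(a)$ and $d\in D(a)\setminus D(b)$ such that
\[
c\prec_\tau d,\qquad d\prec_{\tau'}c,\qquad D(c)=D(d).
\]
\end{lemma}

\begin{proof}
Let $c$ and $d$ be the first vertices of $D(a)\triangle D(b)$ in $\tau$ and in $\tau'$ respectively. By (i), $c\in D(b)$ and $d\in D(a)$. So $c\ne d$, and therefore $c\prec_\tau d$ and $d\prec_{\tau'}c$. As the two orderings disagree on this pair, neither of $D(c),D(d)$ is strictly contained in the other.

Suppose that $D(c)\neq D(d)$, and take $e\in D(c)\setminus D(d)$ and $f\in D(d)\setminus D(c)$. We have $e<c<b$ and $e\prec_\tau c$, so the choice of $c$ gives $e<a$ as well. Symmetrically, $f<a$ and $f<b$. Thus there is no edge between $\{e,f\}$ and $\{a,b\}$.

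The chains $c<b$ and $d<a$ are disjoint and have no comparability between them, since otherwise transitivity would give $c<a$ or $d<b$. So $\{a,b,c,d\}$ induces a $4$-cycle. For the same reason, the chains $e<c$ and $f<d$ induce a $4$-cycle. These two cycles form the induced domino of Figure~\ref{fig:domino}, a contradiction.
\end{proof}

We now show that every two sweeps settle one more position.

\begin{proposition}\label{prop:prefix}
Let $\sigma_0$ be a cocomparability ordering of $G$, and let $0\le k<n$. If $\sigma_1$ and $\sigma_3$ agree in their first $k$ positions, then $\sigma_3$ and $\sigma_5$ agree in their first $k+1$ positions.
\end{proposition}

\begin{proof}
Choose $<$ representing $G$ so that $\sigma_0$ extends $>$. By the Sorting Lemma, $\sigma_1,\sigma_3,\sigma_5$ are sorted for $<$, and $\sigma_2,\sigma_4$ are sorted for $>$.

Suppose that $\sigma_3$ and $\sigma_5$ first differ in a position $j\le k+1$, where $\sigma_3$ has $a$ and $\sigma_5$ has $b$. Thus $a\prec_3 b$ and $b\prec_5 a$. The three odd sweeps start with the same sequence $S$ of $j-1$ vertices, so (i) gives:
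\begin{center}
$(*)$\quad if $D(x)\triangle D(y)$ meets $S$, then $\sigma_1,\sigma_3,\sigma_5$ order $x$ and $y$ alike.
\end{center}

Both $D(a)$ and $D(b)$ lie in $S$, so $D(a)=D(b)$ by $(*)$. By (ii), $b\prec_2 a$ and $a\prec_4 b$. Since $a$ precedes $b$ in both $\sigma_3$ and $\sigma_4$, (ii) also shows that $U(a)\ne U(b)$.

Apply Lemma~\ref{lem:domino} to the dual order, with $\tau=\sigma_4$ and $\tau'=\sigma_2$. It gives $c\notin U(a)$ and $d\in U(a)$ with $c\prec_4 d$, $d\prec_2 c$ and $U(c)=U(d)$. By (ii),
\[
d\prec_3 c\qquad\text{and}\qquad c\prec_1 d .
\]
So $D(c)\triangle D(d)$ misses $S$, by $(*)$. But $a\in D(d)\setminus D(c)$, and $a$ comes immediately after $S$ in $\sigma_3$. Hence $a$ is the first vertex of $D(c)\triangle D(d)$ in $\sigma_3$, and (i) gives $c\prec_3 d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:DH}, we may discard the first sweeps and assume that $\sigma_0$ is a cocomparability ordering. By the Sorting Lemma, so is every $\sigma_i$. By Proposition~\ref{prop:prefix} and induction on $k$, the orderings $\sigma_{2k+1}$ and $\sigma_{2k+3}$ agree in their first $k$ positions for every $k<n$. Taking $k=n-1$ gives $\sigma_{2n-1}=\sigma_{2n+1}$. The cycle does not have length one, because $n\ge2$ and each sweep starts where the previous one ends.
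\end{proof}

At most $n$ sweeps were discarded, so we have also proved the following.

\begin{corollary}\label{cor:bound}
On a domino-free cocomparability graph with $n$ vertices, $\sigma_{3n-1}=\sigma_{3n+1}$ for every choice of $\sigma_0$.
\end{corollary}

\section{Arbitrary Cocomparability Graphs}\label{sec:general}

The proof of Theorem~\ref{thm:main} is complete. The two supplements below are independent of it and of each other.

\subsection{The orderings on a cycle}

The proof of Theorem~\ref{thm:main} used Theorem~\ref{thm:DH} only to know that some sweep is a cocomparability ordering. For readers who prefer to quote nothing, we prove this fact directly. The argument uses the forcing relation of Gallai~\cite{Gallai}, and its closed sets are akin to the left-modular partitions of~\cite{DH}.

\begin{proposition}\label{prop:cycle}
On a cocomparability graph, every ordering on a cycle of sweeps is a cocomparability ordering.
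\end{proposition}

\begin{proof}
Write the cycle as a periodic sequence $(\sigma_i)_{i\in\mathbb Z}$, and let $<$ represent $G$. A vertex outside a set $X$ \emph{splits} $X$ if it has a neighbour and a non-neighbour in $X$. A \emph{module} is a set that no vertex splits. A set $X$ is \emph{$i$-closed} if every vertex that splits it comes after all of $X$ in $\sigma_i$. Modules are $i$-closed, and both families contain $V$ and are closed under intersection. We use the following immediate fact.
\begin{itemize}
\item[(F)] If $u,u'$ are adjacent non-neighbours of $v$, then $u<v$ if and only if $u'<v$, and a module containing $v$ contains both or neither of $u,u'$.
\end{itemize}

A \emph{state} is a triple $s=(u,v,i)$ with $uv\notin E$ and $u\prec_i v$. Its \emph{sign} is $(-1)^i$ if $u<v$, and $(-1)^{i+1}$ otherwise. Let $M(s)$ be the smallest module containing $u$ and $v$, and let $X(s)\subseteq M(s)$ be the smallest $i$-closed set containing them. By (F), an umbrella $a\prec_i b\prec_i c$ gives states $(a,b,i)$ and $(b,c,i)$ with the same module and opposite signs. So it suffices to prove that $M(s)$ determines the sign of $s$.

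We define a successor $s'$ of $s$. Let $T$ be the set of vertices of highest priority when $\sigma_i$ takes $u$. They keep their priority over all other unvisited vertices, so $T$ is an interval of $\sigma_i$ starting at $u$. No earlier vertex splits $T$, so $T$ is $i$-closed.
\begin{itemize}
\item If $v\notin T$, choose $u'\prec_i u$ adjacent to $u$ and not to $v$, and put $s'=(u',v,i)$. Then $u\in X(s')$, since otherwise $u$ would split this set while preceding $v$. Hence $X(s)\subseteq X(s')$.
\item If $v\in T$, then $v\prec_{i-1}u$, and we put $s'=(v,u,i-1)$. A vertex $z\in T$ splitting $X(s')\cap T$ would split $X(s')$. This would give $u\prec_{i-1}z$, contrary to the choice of $u$ in $T$. So every vertex splitting $X(s')\cap T$ splits $T$, and $X(s')\cap T$ is $i$-closed. Hence $X(s)\subseteq X(s')\cap T$.
\end{itemize}

Follow the successors from $s$. The sign and the module $M$ never change. The set $X$ only grows, so it settles at a set $X^*(s)$ with $\{u,v\}\subseteq X^*(s)\subseteq M(s)$. Moves of the first kind shift the first vertex to the left, so moves of the second kind keep occurring and the index tends to $-\infty$. By periodicity, $X^*(s)$ is $j$-closed for every $j$.

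Let $x_j$ be the first vertex of $X^*(s)$ in $\sigma_j$. Once $X$ has settled, a move of the second kind from a state $(x,y,j)$ has $X^*(s)\subseteq T$, so $x=x_j$. Moves of the first kind keep the second vertex. Thus the walk passes through $(x_{j-1},x_j,j-1)$ for all sufficiently negative $j$. In particular, \emph{the set $X^*(s)$ determines the sign of $s$.}

It remains to show that $X^*(s)$ is always a module, and hence equals $M(s)$. If not, take a counterexample whose last vertex in $\sigma_0$ is as far right as possible. Let $z$ split it, and let $y\in X^*(s)$ be a non-neighbour of $z$. In every $\sigma_j$, the vertex $z$ comes after all of $X^*(s)$. So $(y,z,0)$ and $(y,z,1)$ are states, and their signs are opposite. Their sets $X^*$ contain $z$, so they are modules by the choice of the counterexample. Both therefore equal the smallest module containing $y$ and $z$. But then the two signs are equal, a contradiction.
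\end{proof}

\subsection{Long cycles}

When dominoes are allowed, the odd and the even sweeps can carry an ordering across the graph along two different routes.

\begin{theorem}\label{thm:long}
For every permutation $\pi$ of $[k]$ of order $r$, there is a cocomparability graph on $4k+2$ vertices, covered by three cliques, with a cycle of sweeps of length $2r$.
\end{theorem}

\begin{proof}
Take three disjoint cliques
\[
A=\{s,a_1,\dots,a_k\},\quad B=\{p_1,\dots,p_k,q_1,\dots,q_k\},\quad C=\{t,c_1,\dots,c_k\},
\]
and for each $i\in[k]$ add the edges
\[
sp_i,\quad a_ip_i,\quad a_iq_i,\qquad tq_i,\quad c_ip_i,\quad c_iq_{\pi(i)}.
\]
No edge joins $A$ to $C$, so listing $A$, then $B$, then $C$ gives an ordering with no umbrella.

For a listing $\alpha=(i_1,\dots,i_k)$ of $[k]$, let $\alpha^d$ be its reverse and let $\pi\alpha=(\pi(i_1),\dots,\pi(i_k))$. Write $a_\alpha$ for $a_{i_1},\dots,a_{i_k}$, and likewise for the other letters. Define
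\[
F(\alpha)=s,a_\alpha,p_\alpha,q_\alpha,c_\alpha,t
\qquad\text{and}\qquad
R(\beta)=t,c_\beta,q_{\pi\beta},p_\beta,a_{\pi\beta},s .
\]

The sweep following $F(\alpha)$ begins with $t,c_\beta$, where $\beta=\alpha^d$, because $C$ is a clique at the end of $F(\alpha)$. No further ties arise. The neighbourhoods in $C$ are $\{t,c_i\}$ for $q_{\pi(i)}$, $\{c_i\}$ for $p_i$, and empty for the vertices of $A$. So the sweep continues with $q_{\pi\beta},p_\beta$. The first visited neighbour of $a_i$ is $q_i$, while $s$ is adjacent to no $q_i$. So the sweep ends with $a_{\pi\beta},s$, and it equals $R(\beta)$.

Similarly, the sweep following $R(\beta)$ begins with $s,a_\gamma$, where $\gamma=(\pi\beta)^d=\pi\alpha$. The neighbourhoods in $A$ are $\{s,a_i\}$ for $p_i$, $\{a_i\}$ for $q_i$, and empty for the vertices of $C$. So it continues with $p_\gamma,q_\gamma$. The first visited neighbour of $c_i$ is $p_i$, while $t$ is adjacent to no $p_i$. So it ends with $c_\gamma,t$.

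Two sweeps thus take $F(\alpha)$ to $F(\pi\alpha)$, and the cycle has length $2r$.
\end{proof}

For $k=2$ and $\pi$ the transposition, we get a graph on ten vertices with the cycle
\begin{align*}
\sigma_1&=s,a_1,a_2,p_1,p_2,q_1,q_2,c_1,c_2,t,\\
\sigma_2&=t,c_2,c_1,q_1,q_2,p_2,p_1,a_1,a_2,s,\\
\sigma_3&=s,a_2,a_1,p_2,p_1,q_2,q_1,c_2,c_1,t,\\
\sigma_4&=t,c_1,c_2,q_2,q_1,p_1,p_2,a_2,a_1,s.
\end{align*}
The conjecture of Dusart and Habib is therefore false. The vertices $a_1,a_2,p_1,p_2,c_1,c_2$ induce a domino, in agreement with Theorem~\ref{thm:main}.

\section{Conclusion \& Perspectives}\label{sec:conclusion}

On a cocomparability graph, the sweeps eventually sort alternately by down-sets and by up-sets. Without dominoes, a disagreement between two such sorts traces back to a tie in at most one step, and this is enough to force a cycle of length two.

The domino is the $2\times3$ grid, and~\cite{CHMN} proposed excluding longer ladders as a next step. Theorem~\ref{thm:main} already fails for the next ladder. The $2\times4$ grid has an independent set of size four, so it is not an induced subgraph of any graph of Theorem~\ref{thm:long}.

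These graphs also settle two other points raised in~\cite{CHMN}. Like all cocomparability graphs, they have no asteroidal triple, so $\LexCycle$ is not bounded by any function of the asteroidal number. By a theorem of Landau~\cite{Landau}, the largest order of a permutation of $[k]$ is $e^{(1+o(1))\sqrt{k\ln k}}$, so $\LexCycle$ is not bounded by any polynomial in $n$.

We do not know whether ten vertices are needed for a counterexample, or what the best bound in Corollary~\ref{cor:bound} is.

\end{document}
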